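# Poisson Kernels and the Distance to an Ideal of $F^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Arias and Popescu that $F^\infty/J$ is completely isometric, and weakly homeomorphic, to the compression of $F^\infty$ to the orthogonal complement of the range of $J$. Only trace duality and one telescoping sum are used. Right ideals and matrices of arbitrary size are covered by the same computation, and the operator-valued Nevanlinna–Pick theorem in $F^\infty$ is deduced.

---

In [APo2], Arias and Popescu carried Sarason's interpolation theorem [S] over to the noncommutative analytic Toeplitz algebra $F^\infty$. Let $J$ be a WOT-closed, 2-sided ideal of $F^\infty$, and let $\mathcal N_J$ be the orthogonal complement of its range in the full Fock space (the definitions are in Section 1). Their theorem states that
$$
\Psi:F^\infty/J\to B(\mathcal N_J),\qquad \Psi(f+J)=P_{\mathcal N_J}f|_{\mathcal N_J},
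$$
is a $w^*$-continuous, completely isometric representation. In its full form [APo2, Theorems 2.9 and 4.1], it also covers infinite matrices and asserts that $\Psi$ is a $w^*$–WOT homeomorphism onto its range.

Two proofs of the complete isometry appear in [APo2]. The first uses the noncommutative commutant lifting theorem [Po1]. The second represents the quotient as a direct sum of compressions to semi-invariant subspaces, and then applies Poisson transforms [Po3]. The topological statement is obtained there from property $\mathbb A_1(1)$ [DP1] and inner–outer factorization [APo1]. Davidson and Pitts [DP2] proved the distance formula independently, and for right ideals.

The most direct earlier proof that we know is due to Jury and Kribs [JK, Section 6], who work with directed graphs. They use McCullough's formula [Mc] to express the distance through a family of auxiliary representations, and identify these by a Wold decomposition. They remark that McCullough's formula could be replaced by their factorization of functionals, which also rests on the Wold decomposition.

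We will show in Section 2 that no representation has to be constructed or classified. A functional that annihilates $J$ has the form $\langle fx,y\rangle$. The projection onto the invariant subspace generated by $x$ has a Poisson kernel $K$, and
$$
\langle fx,y\rangle=\langle fKx,Ky\rangle,\qquad Ky\in\mathcal N_J\otimes\mathcal L,
$$
for some Hilbert space $\mathcal L$. This gives the distance formula for matrices of every size. In Section 3, the same identity gives the homeomorphism. Section 4 contains the application to interpolation.

The gain is in length and prerequisites, and the ingredients are known. The use of duality goes back to [S]. The invariant subspace and the count of its wandering vectors occur in the proof of [JK, Theorem 3.1]. The kernel is Popescu's [Po3], and Lemma 2.1 is a form of his Beurling-type theorem [Po2]. Proving such a theorem from the defect of a projection is the method of McCullough and Trent [MT]. Our contribution is to apply this kernel directly to the vectors of the functional, which removes the intermediate constructions of both [APo2] and [JK].

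## 1. Notation and preliminary results

Fix $1\le n\le\aleph_0$. Let $\mathbb F_n^+$ be the unital free semigroup on generators $g_i$, $n$ in number, and let $|\alpha|$ be the length of a word $\alpha$. The full Fock space $\mathcal F^2$ has an orthonormal basis $\{e_\alpha:\alpha\in\mathbb F_n^+\}$, and $1$ denotes the basis vector of the empty word. The left creation operators $S_ie_\alpha=e_{g_i\alpha}$ are isometries with orthogonal ranges. We write $S_\alpha$ for the product corresponding to $\alpha$. The WOT-closed linear span of the $S_\alpha$ is the algebra $F^\infty$.

An operator $A$ and its ampliation $A\otimes I_{\mathcal L}$ will be denoted by the same letter. For $z\in\mathcal F^2\otimes\mathcal L$ we have
$$
\lim_{k\to\infty}\sum_{|\alpha|=k}\|S_\alpha^*z\|^2=0, \tag{1.1}
$$
because the sum is the squared norm of the part of $z$ of degree at least $k$.

For a cardinal $\gamma$ and a subspace $\mathcal U\subset B(\mathcal F^2)$, let $M_\gamma(\mathcal U)$ be the space of bounded operators on $\oplus_\gamma\mathcal F^2$ whose matrix entries lie in $\mathcal U$. It is $w^*$-closed whenever $\mathcal U$ is, since each entry depends $w^*$-continuously on the operator.

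From now on, $J$ is a $w^*$-closed right ideal of $F^\infty$. This includes every WOT-closed, 2-sided ideal. We put
$$
\mathcal N_J=\bigcap_{\psi\in J}\ker\psi^*,
$$
which is the orthogonal complement of the ranges of the elements of $J$. A vector of $\mathcal F^2\otimes\mathcal L$ lies in $\mathcal N_J\otimes\mathcal L$ exactly when it is annihilated by $\psi^*$ for every $\psi\in J$.

We need two standard facts about the duality between $B(\mathcal H)$ and the trace class. First, by the singular value decomposition, every $w^*$-continuous functional $\omega$ on $B(\mathcal H)$ can be written as
$$
\omega(A)=\langle Ax,y\rangle,\qquad x,y\in\mathcal H\otimes\ell^2,\quad \|x\|\,\|y\|=\|\omega\|. \tag{1.2}
$$
Second, let $\mathcal S\subset B(\mathcal H)$ be a $w^*$-closed subspace, and let ${}^\perp\mathcal S$ be the set of $w^*$-continuous functionals on $B(\mathcal H)$ that vanish on $\mathcal S$. By the Hahn–Banach theorem (see [Ru, Chapter 4]),
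$$
\operatorname{dist}(A,\mathcal S)=\sup\{|\omega(A)|:\ \omega\in{}^\perp\mathcal S,\ \|\omega\|\le1\}. \tag{1.3}
$$
The distance is attained, by Alaoglu's theorem.

## 2. Poisson kernels and the distance formula

Let $\mathcal M\subset\mathcal F^2\otimes\ell^2$ be a closed subspace invariant under each $S_i$, and let $P$ be the orthogonal projection onto it. The spaces $S_i\mathcal M$ are mutually orthogonal and contained in $\mathcal M$. Hence
$$
\Delta:=P-\sum_iS_iPS_i^*
$$
is the projection onto $\mathcal L:=\mathcal M\ominus\bigoplus_iS_i\mathcal M$. The Poisson kernel of $\mathcal M$ is the map
$$
K:\mathcal F^2\otimes\ell^2\to\mathcal F^2\otimes\mathcal L,\qquad Kz=\sum_{\alpha\in\mathbb F_n^+}e_\alpha\otimes\Delta S_\alpha^*z .
$$

**Lemma 2.1.** *The operator $K$ satisfies $\|Kz\|=\|Pz\|$ for all $z$, that is, $K^*K=P$. Moreover, $K\varphi^*=\varphi^*K$ for every $\varphi\in F^\infty$.*

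*Proof.* We have $\|\Delta z\|^2=\|Pz\|^2-\sum_i\|PS_i^*z\|^2$. Replacing $z$ by $S_\alpha^*z$ and summing gives
$$
\sum_{|\alpha|<k}\|\Delta S_\alpha^*z\|^2=\|Pz\|^2-\sum_{|\alpha|=k}\|PS_\alpha^*z\|^2 .
$$
By (1.1), the right side tends to $\|Pz\|^2$. Next,
$$
S_i^*Kz=\sum_\beta e_\beta\otimes\Delta S_\beta^*S_i^*z=KS_i^*z.
$$
Thus each matrix entry of $K$, relative to orthonormal bases of $\ell^2$ and $\mathcal L$, is an operator on $\mathcal F^2$ commuting with every $S_i^*$. Since commutants are WOT-closed algebras, each entry commutes with $\varphi^*$. $\blacksquare$

**Theorem 2.2.** *For every cardinal $\gamma$ and every $f=[f_{st}]\in M_\gamma(F^\infty)$,*
$$
\operatorname{dist}\bigl(f,M_\gamma(J)\bigr)=\bigl\|[P_{\mathcal N_J}f_{st}]\bigr\| .
$$

*Proof.* Let $Q=\oplus_\gamma P_{\mathcal N_J}$. Since $QM_\gamma(J)=0$, the distance is at least $\|Qf\|$.

For the converse, take $\omega\in{}^\perp M_\gamma(J)$ and write it as in (1.2), with vectors $x=(x_t)$ and $y=(y_s)$ whose coordinates lie in $\mathcal F^2\otimes\ell^2$. Let $\mathcal M$ be the closed span of all the vectors $S_\alpha x_t$, and let $K$ be its Poisson kernel.

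Let $\psi\in J$. The matrix with $\psi S_\alpha$ in position $(s,t)$ and zeros elsewhere belongs to $M_\gamma(J)$, so $\langle S_\alpha x_t,\psi^*y_s\rangle=0$. Hence $P\psi^*y_s=0$, and Lemma 2.1 gives
$$
\psi^*Ky_s=K\psi^*y_s=0 .
$$
Therefore $Ky_s\in\mathcal N_J\otimes\mathcal L$ for every $s$.

Now let $K$ act coordinatewise. We have just shown that $QKy=Ky$. By Lemma 2.1, we also have $K^*Kx=x$ and $fK^*=K^*f$. Consequently,
$$
\omega(f)=\langle fK^*Kx,y\rangle=\langle fKx,Ky\rangle=\langle QfKx,Ky\rangle . \tag{2.1}
$$
As $K$ is a contraction, $|\omega(f)|\le\|Qf\|\,\|\omega\|$. The theorem follows from (1.3). $\blacksquare$

## 3. Representations of $F^\infty/J$

In this section $J$ is 2-sided. If $\psi\in J$ and $\varphi\in F^\infty$, then $\psi^*\varphi^*=(\varphi\psi)^*$ vanishes on $\mathcal N_J$. So $\mathcal N_J$ is invariant under $\varphi^*$, which means that
$$
P_{\mathcal N_J}\varphi=P_{\mathcal N_J}\varphi P_{\mathcal N_J}. \tag{3.1}
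$$

The case $\gamma=1$ of (2.1) yields the following.

**Proposition 3.1.** *For each $\omega\in{}^\perp J$ there are $\xi,\eta\in\mathcal N_J$ such that $\|\xi\|\,\|\eta\|\le\|\omega\|$ and $\omega(\varphi)=\langle\varphi\xi,\eta\rangle$ for all $\varphi\in F^\infty$.*

*Proof.* When $\gamma=1$, the space $\mathcal M$ in the proof of Theorem 2.2 is spanned by the single vector $x$ together with the spaces $S_i\mathcal M$. Hence $\dim\mathcal L\le1$, and we may regard $Kx$ and $Ky$ as vectors of $\mathcal F^2$. They do not depend on $f$, and $Ky\in\mathcal N_J$. By (2.1) and (3.1), we can take $\xi=P_{\mathcal N_J}Kx$ and $\eta=Ky$. $\blacksquare$

We can now prove the theorem of Arias and Popescu in full.

**Theorem 3.2.** *Let $J$ be a $w^*$-closed, 2-sided ideal of $F^\infty$. Then $\Psi(\varphi+J)=P_{\mathcal N_J}\varphi|_{\mathcal N_J}$ defines a $w^*$-continuous, completely isometric homomorphism of $F^\infty/J$ into $B(\mathcal N_J)$. It is a homeomorphism from the $w^*$-topology onto its range with the weak operator topology. For every cardinal $\gamma$, the map*
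$$
[f_{st}]+M_\gamma(J)\longmapsto[P_{\mathcal N_J}f_{st}|_{\mathcal N_J}]
$$
*is an isometry on $M_\gamma(F^\infty)/M_\gamma(J)$.*

*Proof.* Compression to $\mathcal N_J$ is $w^*$-continuous and vanishes on $J$, and it is multiplicative on $F^\infty$ by (3.1). So $\Psi$ is a well-defined, $w^*$-continuous homomorphism. The last assertion follows from Theorem 2.2 and (3.1). For finite $\gamma$, it says that $\Psi$ is completely isometric.

The $w^*$-topology of $F^\infty/J$ is defined by the functionals in ${}^\perp J$. The weak operator topology of the range, pulled back by $\Psi$, is defined by the functionals $\varphi\mapsto\langle\varphi\xi,\eta\rangle$ with $\xi,\eta\in\mathcal N_J$. The second family is contained in the first, and by Proposition 3.1 the two agree on $F^\infty$. Hence the topologies coincide. $\blacksquare$

## 4. Nevanlinna–Pick interpolation in $F^\infty$

Let $\mathbb B_n$ be the open unit ball of $\mathbb C^n$, or of $\ell^2$ when $n=\aleph_0$. For $\lambda\in\mathbb B_n$, let $\lambda^\alpha$ be the product of the coordinates of $\lambda$ along the word $\alpha$, and set $z_\lambda=\sum_\alpha\overline{\lambda^\alpha}e_\alpha$. Then
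$$
\langle z_\mu,z_\lambda\rangle=\frac1{1-\langle\lambda,\mu\rangle},\qquad S_\alpha^*z_\lambda=\overline{\lambda^\alpha}z_\lambda .
$$
The line $\mathbb Cz_\lambda$ is therefore invariant under $\varphi^*$ for every $\varphi\in F^\infty$. So $\varphi^*z_\lambda=\overline{\varphi(\lambda)}z_\lambda$, where $\varphi(\lambda):=\langle\varphi1,z_\lambda\rangle$, and evaluation at $\lambda$ is WOT-continuous and multiplicative.

Let $\mathcal K$ be a Hilbert space of dimension $\gamma$, and identify $\oplus_\gamma\mathcal F^2$ with $\mathcal F^2\otimes\mathcal K$. For $f\in M_\gamma(F^\infty)$, the matrix $f(\lambda)=[f_{st}(\lambda)]$ is a bounded operator on $\mathcal K$, and
$$
f^*(z_\lambda\otimes h)=z_\lambda\otimes f(\lambda)^*h. \tag{4.1}
$$

The interpolation theorem of [APo2, Section 2] and [DP2] follows from Theorem 2.2 in the usual way.

**Theorem 4.1.** *Let $\{\lambda_j\}$ be a family of distinct points of $\mathbb B_n$, and let $W_j\in B(\mathcal K)$. There is $f\in M_\gamma(F^\infty)$ with $\|f\|\le1$ and $f(\lambda_j)=W_j$ for all $j$ if and only if*
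$$
\sum_{i,j}\frac{\langle(I-W_iW_j^*)h_j,h_i\rangle}{1-\langle\lambda_i,\lambda_j\rangle}\ge0 \tag{4.2}
$$
*for every finitely supported family $\{h_j\}$ in $\mathcal K$.*

*Proof.* Each interpolation condition defines a $w^*$-closed subset of the $w^*$-compact unit ball of $M_\gamma(F^\infty)$. We may thus assume that there are finitely many points.

Let $J$ be the ideal of elements vanishing at all the $\lambda_j$, and choose polynomials $p_j$ in the $S_i$ with $p_j(\lambda_i)=\delta_{ij}$. Each $z_{\lambda_j}$ lies in $\mathcal N_J$. Conversely, let $\eta\in\mathcal N_J$. Since $S_\alpha-\sum_j\lambda_j^\alpha p_j\in J$, we have
$$
\langle\eta,e_\alpha\rangle=\sum_j\overline{\lambda_j^\alpha}\,\langle\eta,p_j1\rangle\qquad\text{for all }\alpha,
$$
that is, $\eta=\sum_j\langle\eta,p_j1\rangle z_{\lambda_j}$. So $\mathcal N_J$ is the span of the $z_{\lambda_j}$.

The interpolants form the coset $f_0+M_\gamma(J)$, where $f_0=\sum_jp_j\otimes W_j$. Their least norm is attained, and by Theorem 2.2 it equals $\|f_0^*|_{\mathcal N_J\otimes\mathcal K}\|$. The vectors of $\mathcal N_J\otimes\mathcal K$ are the sums $\eta=\sum_jz_{\lambda_j}\otimes h_j$. By (4.1), the left side of (4.2) equals $\|\eta\|^2-\|f_0^*\eta\|^2$. Hence the least norm is at most $1$ exactly when (4.2) holds. $\blacksquare$
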